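# Compressions of graph products of von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dykema–Rădulescu compression formula is extended from free products to graph products of II₁–factors over countable, locally finite graphs. We find all the ways in which a rescaling of the product can be distributed over arbitrary vertex factors: they are the solutions of an explicit system of equations attached to the graph. As a consequence, the fundamental group of a graph product of hyperfinite II₁–factors is computed for every finite graph. It is either trivial or $\mathbf R_+^*$.

## Introduction.

The rescalings $M_t$ of a II₁–factor $M$, and its fundamental group $\mathcal F(M)=\{t>0\mid M_t\cong M\}$, go back to Murray and von Neumann [15]. A rescaling of a tensor product may be shared among the factors at will: $(A\otimes B)_{st}\cong A_s\otimes B_t$. The rule for free products was found by Dykema and Rădulescu [8], following work of Voiculescu and of Shlyakhtenko. For $0<t<1$ it reads

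$$\Big(\mathop{\ast}_{\iota\in I}A(\iota)\Big)_t\cong\Big(\mathop{\ast}_{\iota\in I}A(\iota)_t\Big)*L(F_{(|I|-1)(t^{-2}-1)}),$$

with a suitable interpretation when the last parameter is at most $1$. They showed that the last term can be omitted when $I$ is infinite. In [9] they treated $t>1$, and showed that this term can always be omitted if the free group factors are isomorphic. That isomorphism is the theorem of the recent preprint [16]. The present form of the compression formula is therefore

$$\Big(\mathop{\ast}_{\iota\in I}A(\iota)\Big)_t\cong\mathop{\ast}_{\iota\in I}A(\iota)_t\qquad(t>0).\tag{1}$$

Tensor products and free products are the extreme cases of the graph product $\mathop{\ast}_\Gamma M(v)$, in which two vertex algebras commute if the vertices are adjacent and are free otherwise; see Caspers and Fima [3]. Here rescalings have been studied from the side of rigidity. For large classes of graphs and vertex factors, Borst, Caspers and Chen [1] and Drimbe and Vaes [6] showed that the product remembers the vertex factors up to rescaling. This leaves the question of which rescalings occur. Horbez and Ioana [11] proved that only the trivial ones do for finite graphs of girth at least $5$ and minimal degree at least $2$.

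In this paper we answer the question for every countable, locally finite simple graph $\Gamma$. Let $V$ be the vertex set. For $S\subseteq V$, let $S^\perp$ be the set of vertices adjacent to every vertex of $S$, and let $\partial S$ be the set of vertices outside $S$ having a neighbor in $S$. Connected sets are understood to be nonempty. Two distinct connected sets $K,K'$ are *partners* if $\partial K=\partial K'$. They are then different components of $V\setminus\partial K$. We put

$$\operatorname{core}(K)=K\cap(\partial K)^\perp .$$

Given positive numbers $(t_v)_{v\in V}$, write $\mu(C)=\prod_{v\in C}t_v$. We call the family *$t$–balanced* if

- **(B1)** $\mu(C)=t$ for every maximal clique $C$ of $\Gamma$;
- **(B2)** $\mu(X)=\mu(X')$ whenever $K,K'$ are partners and $X,X'$ are maximal cliques of $\operatorname{core}(K)$ and $\operatorname{core}(K')$.

An empty core has the single maximal clique $\emptyset$, and $\mu(\emptyset)=1$. Our main result (Theorems 1.5 and 2.6) is that

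$$\Big(\mathop{\ast}_\Gamma M(v)\Big)_t\cong\mathop{\ast}_\Gamma M(v)_{t_v}\tag{2}$$

*holds for all II₁–factors $M(v)$ if and only if $(t_v)$ is $t$–balanced.*

Edgeless and complete graphs give (1) and the tensor product rule. On a tree with at least one edge, the balanced families take one value $s$ on one color class and $t/s$ on the other. On a cycle of length at least $5$, each $\{v\}$ has a partner with empty core, so $t_v=1$.

Compressions and amplifications may have to be mixed. Take a triangle $a,b,c$ and two disjoint paths on four vertices. Join $c$ to all of the first path and $a,b$ to its ends. Join $a$ to all of the second path and $b,c$ to its ends. The only $t$–balanced family has $(t_a,t_b,t_c)=(t,t^{-1},t)$ and equals $1$ elsewhere.

In §1 we prove (2) for balanced families. We enlarge the vertex factors to type III algebras in which the rescalings become inner. There we compose automorphisms modelled on the partial conjugations of graph products of groups [13], arranged so that the auxiliary type III unitaries cancel. The isomorphism of free group factors enters through (1) and Lemma 1.1. It cannot be avoided, since (1) implies it.

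In §2 we prove the converse, and complete the rigidity theorem of [6] to a classification. Call $\Gamma$ *flexible* if it has a $t$–balanced family with $t\ne1$. For a finite graph this is a question of linear algebra in the numbers $\log t_v$. We show that for every finite graph, with $R$ the hyperfinite II₁–factor,

$$\mathcal F\Big(\mathop{\ast}_\Gamma R\Big)=\begin{cases}\mathbf R_+^*&\text{if }\Gamma\text{ is flexible,}\\ \{1\}&\text{otherwise.}\end{cases}\tag{3}$$

## §1. Compressions of graph products.

We use the following standard properties of the graph product $(P,\varphi)$ of von Neumann algebras $P(v)$ with faithful normal states; see [3]. The state $\varphi$ is faithful, and its modular group restricts to those of the vertex algebras. Let $P(S)$ be generated by the $P(v)$, $v\in S$, with $P(\emptyset)=\mathbf C$. Then $P(S\cup T)=P(S)\otimes P(T)$ if $T\subseteq S^\perp$, and

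$$P(S\cup T)=P(S)*_{P(S\cap T)}P(T)\tag{4}$$

if no edge joins $S\setminus T$ to $T\setminus S$. We often write $v$ for $\{v\}$. The letter $\mathcal B$ denotes a copy of $B(\ell^2)$, and $\operatorname{Tr}$ denotes its usual trace or the tensor product of that trace with a tracial state.

We begin with a form of (1) that keeps track of the free factors.

**Lemma 1.1.** *For $i=1,2$, let $N_i$ and $M_i$ be both II₁–factors or both $\mathbf C$. Let $\alpha_i:N_i\otimes\mathcal B\to M_i\otimes\mathcal B$ be isomorphisms with $\operatorname{Tr}\circ\alpha_i=\lambda\operatorname{Tr}$, for the same $\lambda$. Then there are an isomorphism*

$$\beta:(N_1*N_2)\otimes\mathcal B\to(M_1*M_2)\otimes\mathcal B$$

*and a unitary $c\in(M_1*M_2)\otimes\mathcal B$ such that $\beta$ extends both $\alpha_1$ and $\operatorname{Ad}c\circ\alpha_2$.*

*Proof.* If one pair is $\mathbf C$, then $\lambda=1$. Hence $\alpha_1=\operatorname{Ad}c\circ\alpha_2$ on $\mathcal B$ for some unitary $c$, which is all that is needed. So assume that all four algebras are II₁–factors.

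We first find an isomorphism $\pi:M_1*M_2*L(F_\infty)\to M_1*M_2$ that is the identity on $M_1$ and is of the form $\operatorname{Ad}z$ on $M_2$. Write $M_i=A_i\otimes\mathbb M_2$, with matrix units $e^i_{jk}$ in the $2\times2$ matrices $\mathbb M_2$, and let $p=e^1_{11}$. For $F=\mathbf C$ or $L(F_\infty)$, the subalgebra $Q_F=\mathbb M_2*\mathbb M_2*F$ of $M_1*M_2*F$ is an interpolated free group factor [7]. Choose $v_F\in Q_F$ with $v_F^*v_F=e^2_{11}$ and $v_Fv_F^*=p$.

By [7, Theorem 1.2], if $A,D$ are tracial and $e\in\mathbb M_2$ is a minimal projection, then $e((A\otimes\mathbb M_2)*D)e$ is freely generated by $Ae$ and $e(\mathbb M_2*D)e$. Using this twice, $p(M_1*M_2*F)p$ is freely generated by

$$A_1p,\qquad v_FA_2v_F^*,\qquad pQ_Fp.$$

By [16], the last algebra has the same isomorphism class for both choices of $F$. So the two corners are isomorphic by a map that identifies the respective copies of $A_1$ and of $A_2$. Extend this map to $\pi$ by fixing the $e^1_{jk}$. Then $z=\sum_j\pi(e^2_{j1}v_{L(F_\infty)}^*)\,v_{\mathbf C}\,e^2_{1j}$ is as required.

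Now let $\mathcal S_M=((M_1\otimes\mathcal B)\oplus(M_2\otimes\mathcal B),\operatorname{Tr})*\mathcal SX$ be the semifinite free product of [8, Theorem 2.1]. The proof of [8, Theorem 2.2] gives an isomorphism

$$\mathcal S_M\cong\mathbb M_2\otimes(M_1*M_2*L(F_\infty))\otimes\mathcal B$$

sending $a\oplus b$ to $\operatorname{diag}(a,b)$. Composing with $\pi$ and $\operatorname{Ad}\operatorname{diag}(1,z^*)$, we may delete $L(F_\infty)$ from this statement. The same applies to $\mathcal S_N$.

By the moment formula in [8, §2], the trace of a word with $2k$ letters $X$ is a sum of products of $k+1$ traces of coefficients, and odd moments vanish. Hence, as there, $\alpha_1\oplus\alpha_2$ extends by $X\mapsto\lambda^{-1/2}X$ to an isomorphism $\mathcal S_N\to\mathcal S_M$. This isomorphism preserves $e_{11}$ and $e_{22}$. Let $\beta$ be its restriction to the $(1,1)$ corner, and write the image of $e_{12}\otimes1$ as $e_{12}\otimes c$. Its restriction to the $(2,2)$ corner is then $\operatorname{Ad}c^*\circ\beta$, which proves the lemma. ∎

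Fix II₁–factors $M(v)$ and numbers $t_v>0$, and put $N(v)=M(v)_{t_v}$. Choose isomorphisms $\alpha_v:N(v)\otimes\mathcal B_v\to M(v)\otimes\mathcal B_v$ that scale the trace by $t_v$. We make them inner as follows.

If $t_v\neq1$, let $(F,\rho)$ be the Powers factor with parameter $\min(t_v,t_v^{-1})$ and its product state. The centralizer $F_\rho$ is a II₁–factor, and $F\otimes\mathcal B_v$ contains a unitary $z$ with $\sigma_s^{\rho\otimes\operatorname{Tr}}(z)=t_v^{is}z$; see [5]. If $t_v=1$, let $F=\mathbf C$ and $z=1$. Put $P(v)=M(v)\otimes F$, with the state $\tau\otimes\rho$.

The map $\operatorname{Ad}z^*\circ\alpha_v$ is a unital, trace preserving embedding into the II$_\infty$–factor $M(v)\otimes F_\rho\otimes\mathcal B_v$. Multiplying $z$ on the right by a unitary of this factor, we obtain a unitary $w_v$ such that $\operatorname{Ad}w_v^*\circ\alpha_v$ is the identity on $\mathcal B_v$. This map embeds $N(v)$ in the centralizer of $P(v)$, and we regard it as an inclusion. Thus $\alpha_v=\operatorname{Ad}w_v$.

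Let $(P,\varphi)$ be the graph product of the $P(v)$. Its centralizer contains both graph products $M=\mathop{\ast}_\Gamma M(v)$ and $N=\mathop{\ast}_\Gamma N(v)$. Let $\mathcal B=\bigotimes_v\mathcal B_v$, formed with respect to pure states if $V$ is infinite, and let $\psi=\varphi\otimes\operatorname{Tr}$. For a clique $C$, the $w_v$ with $v\in C$ commute. Their product $w_C$ lies in $P(C)\otimes\mathcal B$ and satisfies

$$\psi\circ\operatorname{Ad}w_C=\mu(C)\psi,\qquad w_C\,(N(C)\otimes\mathcal B)\,w_C^*=M(C)\otimes\mathcal B.\tag{5}$$

These properties are unchanged if we exchange $M$ with $N$, $w_v$ with $w_v^*$, and $t_v$ with $t_v^{-1}$.

**Lemma 1.2.** *Let $K\subseteq V$. Let $X\subseteq K$ and $Y\subseteq V\setminus K$ be cliques in $(\partial K)^\perp$ with $\mu(X)=\mu(Y)$. There are unitaries $c\in M(X\cup Y)\otimes\mathcal B$ and $c'\in N(X\cup Y)\otimes\mathcal B$, and a $\varphi$–preserving automorphism $\gamma$ of $P$, such that:*

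1. *$u=w_Y^*cw_X$ and $u'=w_Yc'w_X^*$ belong to $P(X\cup Y)$;*
2. *$\gamma$ is the identity on $P(V\setminus K)$;*
3. *$\gamma=\operatorname{Ad}u$ and $\gamma^{-1}=\operatorname{Ad}u'$ on $P(K\cup\partial K)$.*

*Proof.* No edge joins $X$ to $Y$. Apply Lemma 1.1 to $\alpha_1=\operatorname{Ad}w_Y$ and $\alpha_2=\operatorname{Ad}w_X$ to get $\beta$ and $c$. Put $c'=\beta^{-1}(c^*)$. Then $(\beta^{-1},c')$ plays the same role for $\alpha_1^{-1},\alpha_2^{-1}$.

Since $\operatorname{Ad}w_Y=\operatorname{Ad}(cw_X)$ on $\mathcal B$, the unitary $u$ commutes with $\mathcal B$, so it lies in $P(X\cup Y)$. It is in the centralizer of $\varphi$ because $\mu(X)=\mu(Y)$. The same holds for $u'$.

We show that $P(Y)$ and $uP(X)u^*$ are free, by a word argument like those of [8, §1]. Let $y$ be an alternating product of letters $a$ and $ubu^*$, with $a\in P(Y)$ and $b\in P(X)$ centered. Splitting the letters, we may assume that each $a$ or $b$ either lies in $N(Z)$ or has zero expectation onto $N(Z)$, where $Z=Y$ or $X$ respectively.

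If all letters are of the first kind, then $y=w_Y^*\beta(y_0)w_Y$ for a reduced word $y_0$ in $N(X)*N(Y)$. The map $\operatorname{Ad}w_Y^*\circ\beta$ preserves $\psi$ and fixes $\mathcal B$, so $\varphi(y)=0$.

Otherwise, by (5),

$$w_Yyw_Y^*=m_0d_1m_1\cdots d_rm_r\qquad(r\ge1),$$

where $m_i\in M(X\cup Y)\otimes\mathcal B$, $Z_i\in\{X,Y\}$, and $d_i\in P(Z_i)\otimes\mathcal B$ has zero expectation onto $M(Z_i)\otimes\mathcal B$. If $Z_i=Z_{i+1}=Y$, then $m_i=\beta(y_i)$ for a reduced word $y_i$ beginning and ending in $N(X)$. If $Z_i=Z_{i+1}=X$, then $m_i=c^*\beta(y_i)c$ for a reduced word beginning and ending in $N(Y)$. In both cases $m_i$ has zero expectation onto $M(Z_i)\otimes\mathcal B$.

Approximate the $m_i$ boundedly by sums of reduced words with coefficients in $\mathcal B$, omitting words that lie in $M(Z_i)$ when $Z_i=Z_{i+1}$. Absorb into $d_i$ any adjacent letter from $M(Z_i)$. What remains are reduced words in $P(X)*P(Y)$ having a letter orthogonal to the corresponding $M(Z)$. So $w_Yyw_Y^*$ has zero expectation onto $M(X\cup Y)\otimes\mathcal B$. If $e\in\mathcal B$ is a minimal projection, then $q=w_Yew_Y^*$ belongs to this algebra. Hence $\mu(Y)\varphi(y)=\psi(qw_Yyw_Y^*q)=0$, and freeness follows.

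There is thus a state preserving endomorphism $\gamma_0$ of $P(X\cup Y)$ that is the identity on $P(Y)$ and $\operatorname{Ad}u$ on $P(X)$. By symmetry there is a similar endomorphism $\gamma_0'$ for $u'$. On $N(X\cup Y)\otimes\mathcal B$ we have $\gamma_0\otimes\mathrm{id}=\operatorname{Ad}w_Y^*\circ\beta$, so

$$\gamma_0(u')=w_Y\cdot w_Y^*c^*w_Y\cdot uw_X^*u^*=u^*.$$

Hence $\gamma_0\gamma_0'=\mathrm{id}$, and by symmetry $\gamma_0'\gamma_0=\mathrm{id}$.

Put $S=(V\setminus K)\cup X$. By (4),

$$P(S)=P(V\setminus K)*_{P(\partial K\cup Y)}\big(P(\partial K)\otimes P(X\cup Y)\big),\qquad P=P(S)*_{P(\partial K\cup X)}P(K\cup\partial K).$$

The first decomposition gives an automorphism $\gamma_1=\mathrm{id}*(\mathrm{id}\otimes\gamma_0)$ of $P(S)$. The automorphism $\operatorname{Ad}u^*\circ\gamma_1$ preserves $\varphi$ and fixes $P(\partial K\cup X)$ pointwise. Using the second decomposition, let $\gamma=\operatorname{Ad}u\circ\big((\operatorname{Ad}u^*\circ\gamma_1)*\mathrm{id}\big)$. The formula for $\gamma^{-1}$ follows from $\gamma(u')=u^*$. ∎

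Next we choose a system of sets $K$ whose automorphisms commute. It is in the spirit of the compatible partitions of McCullough and Miller [14]. We use repeatedly that a connected set which meets $K$ and misses $\partial K$ is contained in $K$.

**Lemma 1.3.** *If $\Gamma$ is connected, there are connected sets $A(y)\ni y$, $(y\in V)$, at least one of them equal to $V$, such that*

- *(a) $\partial A(y)\subseteq y^\perp$;*
- *(b) if $y'\in A(y)$ then $A(y')\subseteq A(y)$;*
- *(c) if $y\ne y'$ and $A(y)=A(y')$ then $y$ and $y'$ are adjacent;*
- *(d) if $A(y)\ne V$, it has a partner that is not one of the sets $A(\cdot)$.*

*Proof.* Start with all $A(y)=V$, and treat the vertices $z$ one after another. At step $z$, modify the set of each $y\notin z\cup z^\perp$ for which $A(y)$ currently equals $A(z)$, as follows. Let $L$ be the component of $z$ in $V\setminus(y\cup y^\perp)$, and replace $A(y)$ by the component of $y$ in $V\setminus\partial L$.

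Since $\partial L\subseteq y^\perp$, the new set is a partner of $L$ and satisfies (a). It misses $L\cup\partial L$, which contains $z$ and $\partial A(z)$, so it lies in $A(z)\setminus z$. In particular the sets only shrink.

To see that (b) persists, we need only consider a modified $y$. Let $y'$ be in the new $A(y)$, so that $y'\notin L\cup\partial L$. The new $A(y')$ omits $z$: if the old one contained $z$, then it equalled $A(z)$ by (b) and has just been modified. Now $L$ contains $z$ and misses $y'^\perp\supseteq\partial A(y')$, so it also misses $A(y')$. Therefore $A(y')$ misses $\partial L$ and lies in $A(y)$.

After step $z$, no $y\notin z\cup z^\perp$ satisfies both $y\in A(z)$ and $z\in A(y)$. This remains true as the sets shrink, so $A(z)$ is never modified again. The final sets satisfy (a), (b) and (c), and the set of the first vertex is $V$. For (d), take $z$ and $L$ from the last modification of $A(y)$. Then $z\in L$ and $y\in A(z)\setminus L$, so by (b), $L$ is not one of the sets $A(\cdot)$. ∎

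Call the components of $A(y)\setminus(y\cup y^\perp)$ the *branches* of $y$. By (a), they are components of $V\setminus(y\cup y^\perp)$. Let $\mathcal K$ consist of all branches and all sets $A(y)\neq V$. For $K\in\mathcal K$ put

$$X_K=\{y\mid A(y)=K\},\qquad Y_K=\{y\mid K\text{ is a branch of }y\},$$

and let $C_0=\{y\mid A(y)=V\}$. Then $X_K\subseteq K$, $Y_K\cap K=\emptyset$, and $X_K\cup Y_K$ is a nonempty subset of $(\partial K)^\perp$.

**Lemma 1.4.** *The sets $C_0$, $X_K$ and $Y_K$ are cliques, and the following hold.*

1. *If $X_K\cup Y_K$ meets $L\in\mathcal K$, then $K\subseteq L$. No member of $\mathcal K$ meets $C_0$.*
2. *Each vertex $v$ lies in finitely many members of $\mathcal K$. List them as $K_1,\dots,K_r$, each set before its proper subsets, and put $C_i=(C_{i-1}\setminus Y_{K_i})\cup X_{K_i}$. Then each $C_i$ is a clique, $Y_{K_i}\subseteq C_{i-1}$, $X_{K_i}\cap C_{i-1}=\emptyset$, and $v\in C_r$.*
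3. *If $(t_v)$ is $t$–balanced, then $\mu(X_K)=\mu(Y_K)$ for all $K\in\mathcal K$, and $\mu(C_0)=t$.*

*Proof.* We first extend (b) to

$$y'\in L\in\mathcal K\ \Longrightarrow\ A(y')\subseteq L.\tag{6}$$

If $L$ is a branch of $y$, then $A(y')\subseteq A(y)\setminus y$ by (b) and (c), and $y\notin\partial A(y')$ by (a). So $A(y')$ misses $y\cup y^\perp$ and lies in $L$. This proves (6), and assertion 1 follows.

Next, if $y,y'$ are distinct and nonadjacent and $A(y)$ meets $A(y')$, then one of them lies in a branch of the other. Indeed, if $y\notin A(y')$, then $A(y')$ misses $y^\perp\supseteq\partial A(y)$, so $y'\in A(y)$.

Fix a path from $v$ to $C_0$. If $v\in K\in\mathcal K$, this path meets $\partial K$, so $X_K\cup Y_K$ consists of neighbors of the path. Each such neighbor occurs for at most two sets $K\ni v$. Hence there are finitely many of these sets.

A vertex $y$ enters the sequence $C_0,C_1,\dots$ only at the step belonging to $A(y)$. It leaves only at the later step belonging to its branch containing $v$, if there is one. This gives the last three statements of assertion 2. Suppose that $y,y'\in C_i$ were distinct and nonadjacent. As $v\in A(y)\cap A(y')$, we may assume that $y'$ lies in a branch $L$ of $y$. By (6), $L\supseteq A(y')$, so $y$ leaves no later than $y'$ enters, a contradiction. So the $C_i$ are cliques, and hence so are all $X_K$ and $Y_K$.

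For assertion 3, define for a connected set $L$

$$G(L)=\{y\in\operatorname{core}(L)\mid A(y)\text{ is not a proper subset of }L\}.$$

By (a) and (6), $G(V)=C_0$ and $G(K)=X_K$ for $K\in\mathcal K$. We claim that $K$ has a partner $K'$ with $G(K')=Y_K$.

Each $y\in(\partial K)^\perp\setminus K$ lies in the core of a partner $K'$ of $K$, and $K$ is a component of $V\setminus(y\cup y^\perp)$. If $A(y)\not\subseteq K'$, then $A(y)$ meets $\partial K$. Since $K$ misses $\partial A(y)$, it follows that $K\subseteq A(y)$, so $y\in Y_K$. Conversely, $y\in Y_K$ implies $A(y)\not\subseteq K'$. Thus $G(K')=Y_K\cap K'$ for every partner $K'$ that is not one of the sets $A(\cdot)$. If $Y_K\ne\emptyset$, this clique lies in a single partner, which by (b) is not one of those sets. If $Y_K=\emptyset$, use (d). This proves the claim.

By (B1) and (B2), it now suffices to extend the clique $G(L)$, for $L=K$, $K'$ or $V$, to a maximal clique of $\operatorname{core}(L)$ without changing $\mu$. Each $\partial H$, $H\in\mathcal K$, is a nonempty set of neighbors of one vertex, so by local finiteness these sets form no infinite strictly increasing chain. By induction we may therefore assume that $\mu(X_H)=\mu(Y_H)$ whenever $\partial H\supsetneq\partial L$.

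Start with $D=G(L)$. As long as the finite set $E=\operatorname{core}(L)\cap D^\perp$ is nonempty, choose $y\in E$ with $H=A(y)$ maximal under inclusion, and adjoin $X_H$ to $D$. We check that this gives a clique in $\operatorname{core}(L)$ with the same value of $\mu$.

Since $y\notin G(L)$, we have $H\subsetneq L$, so by (b), $H$ misses $G(L)$. If $H$ met an earlier set $X_{H_1}$, then $H_1\subseteq H$. Maximality of $H_1$ would give $H_1=H$ and $y\in D$, which is false. So $H$ misses $D$. Hence $\partial H$ contains $D\cup\partial L$, and it also contains a vertex of $L$. It follows that $\partial H\supsetneq\partial L$ and

$$X_H\cup Y_H\subseteq(\partial H)^\perp\subseteq E.$$

Maximality of $H$ forces $Y_H=\emptyset$. Therefore $\mu(X_H)=1$, as required. ∎

**Theorem 1.5.** *Let $\Gamma$ be a countable, locally finite graph, let $M(v)$ be II₁–factors, and let $(t_v)$ be $t$–balanced. Then*

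$$\Big(\mathop{\ast}_\Gamma M(v)\Big)_t\cong\mathop{\ast}_\Gamma M(v)_{t_v}.$$

*Proof.* The family is $t$–balanced on each component, so by (1) we may assume that $\Gamma$ is connected. For $K\in\mathcal K$, apply Lemma 1.2 to $K,X_K,Y_K$ to get $c_K$, $u_K$ and $\gamma_K$.

We check that the $\gamma_K$ commute. By Lemma 1.4(1), $\gamma_L(u_K)=u_K$ unless $K\subseteq L$. Also, if $L$ meets $K$ and $L\not\subseteq K$, then $L$ meets $\partial K$, so $X_K\cup Y_K\subseteq L\cup\partial L$. For distinct $K,L$ this leaves the following cases, up to symmetry.

- If $K\subsetneq L$, then $\gamma_K(u_L)=u_L$ and $\gamma_L(u_K)=u_Lu_Ku_L^*$.
- If $K,L$ are not nested, each automorphism fixes the other's unitary. If in addition they intersect, then $X_K\cup Y_K\subseteq\partial L$, so $u_K$ and $u_L$ commute.

In each case $\gamma_K\gamma_L=\gamma_L\gamma_K$ on every $P(v)$.

Given $v$, take $K_i$ and $C_i$ from Lemma 1.4(2). On $P(v)$, every finite product of distinct $\gamma_K$ that includes $\gamma_{K_1},\dots,\gamma_{K_r}$ equals $\operatorname{Ad}(u_{K_1}\cdots u_{K_r})$. To see this, apply $\gamma_{K_1}$ first, then $\gamma_{K_2}$, and so on. The same holds for the inverses, with the unitaries $u_K'$. The finite products and their inverses are thus eventually constant on each $P(S)$ with $S$ finite. They define a $\varphi$–preserving automorphism $\gamma=\prod_K\gamma_K$, with inverse $\prod_K\gamma_K^{-1}$.

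Let

$$\theta=\operatorname{Ad}w_{C_0}\circ(\gamma\otimes\mathrm{id})\in\operatorname{Aut}(P\otimes\mathcal B).$$

Then $\psi\circ\theta=t\psi$ and $\theta(\mathcal B)\subseteq M\otimes\mathcal B$. The vertices of $C_{i-1}\setminus Y_{K_i}$ are adjacent to all of $X_{K_i}\cup Y_{K_i}$, so their unitaries $w_y$ commute with $c_{K_i}$. This gives the cancellation

$$w_{C_{i-1}}u_{K_i}=c_{K_i}w_{C_i}.$$

Since $v$ belongs to the clique $C_r$, we get for $a\in N(v)$

$$\theta(a)=\operatorname{Ad}(c_{K_1}\cdots c_{K_r}w_{C_r})(a)\in M\otimes\mathcal B.$$

Thus $\theta(N\otimes\mathcal B)\subseteq M\otimes\mathcal B$. As $\gamma$ fixes $P(C_0)$, we have $\theta^{-1}=\operatorname{Ad}w_{C_0}^*\circ(\gamma^{-1}\otimes\mathrm{id})$. The same computation with $u'_K$ and $c'_K$ gives $\theta^{-1}(M\otimes\mathcal B)\subseteq N\otimes\mathcal B$. So $\theta$ restricts to an isomorphism $N\otimes\mathcal B\to M\otimes\mathcal B$ scaling the trace by $t$, and $N\cong M_t$. ∎

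Raising a $t$–balanced family to a real power $s$ gives a $t^s$–balanced family. We obtain the following extension of [8, Corollary 1.6].

**Corollary 1.6.** *Let $M=\mathop{\ast}_\Gamma M(v)$. If $(t_v)$ is $t$–balanced and $t_v\in\mathcal F(M(v))$ for all $v$, then $t\in\mathcal F(M)$. If $\Gamma$ is flexible and every $\mathcal F(M(v))$ is $\mathbf R_+^*$, then $\mathcal F(M)=\mathbf R_+^*$.*

## §2. Necessity of balance and fundamental groups.

In this section all factors have separable predual. Let $M$ and $N$ be graph products of II₁–factors over countable, locally finite graphs $\Gamma$ and $\Lambda$, with vertex sets $V$ and $W$. Fix an isomorphism $N\cong M_t$. Use it to write $M=e\mathcal Le$ and $N=f\mathcal Lf$ in a II$_\infty$–factor $\mathcal L$, with $\operatorname{Tr}f=t\operatorname{Tr}e$. The normalized traces of $M$ and $N$ are both denoted $\tau$.

We write $Q\prec Q_1$ for Popa's intertwining relation [18] between subalgebras of finite corners of $\mathcal L$. It means that there are projections $p\in Q$ and $q\in Q_1$, a unital normal homomorphism $\phi:pQp\to qQ_1q$, and a nonzero partial isometry $x\in q\mathcal Lp$ with $xa=\phi(a)x$. Equivalently, $1_QL^2(\mathcal L)1_{Q_1}$ contains a nonzero $Q$–$Q_1$ bimodule that is finitely generated on the right. We need three facts.

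**(F1)** If $Q\prec Q_1$, the relative commutants intertwine in the opposite direction. If $Q\prec Q_1\prec Q_2$ and the relative commutant of $Q_1$ is a factor, then $Q\prec Q_2$. See [20, Lemmas 3.5 and 3.7].

**(F2)** If $T$ is finite, $Q\subseteq qN(T)q$ and $Q\prec N(U)$, then $Q\prec N(T\cap U)$ inside $N(T)$. Indeed, for a finite graph, $L^2(N)$ is a direct sum of bimodules $L^2N(T)\otimes_{N(Z)}L^2N(U)$ with $Z\subseteq T\cap U$, by [4]. The statement follows from Popa's criterion in terms of sequences of unitaries, which can be checked on finite subgraphs.

**(F3)** If $Q\subseteq qN(W\setminus w)q$ and $Q\not\prec N(w^\perp)$, then $L^2N(W\setminus w)$ contains every $Q$–$N(W\setminus w)$ subbimodule of $qL^2(N)$ that is finitely generated on the right. In particular it contains $Q'\cap qNq$. The same holds in matrix amplifications. This is [12, Theorem 1.1], applied to (4).

For finite $T$, say that $Q\subseteq qN(T)q$ *fills* $T$ if there is no $w\in T$ with $Q\prec N(T\setminus w)$ inside $N(T)$. By (F2), in that case $Q\prec N(U)$ only if $T\subseteq U$. Applying (F3) to each $w\notin T\cup T^\perp$ gives:

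**(F4)** If $Q$ fills $T$, then every $Q$–$N(T)$ subbimodule of $qL^2(N)$ that is finitely generated on the right lies in $L^2(N(T)\otimes N(T^\perp))$.

By (F2) and diffuseness of the vertex factors, $N(T)$ fills $T$. By (F4), $N(w)'\cap N=N(w^\perp)$. Hence $N(T)'\cap N=N(T^\perp)$ for all $T$, and all these algebras are factors.

**Lemma 2.1.** *Suppose that $M(S)\prec N(T)$ for some finite $T$. Then among all sets $T\subseteq W$ with $M(S)\prec N(T)$ there is a smallest one, $\sigma(S)$.*

*For $T=\sigma(S)$, there are nonzero projections $p\in M(S)$, $p'\in M(S^\perp)$, $q\in N(T)$, $q'\in N(T^\perp)$, a partial isometry $x$ from $pp'$ to $qq'$, and a subfactor $Q\subseteq qN(T)q$ filling $T$, such that*

$$xM(S)x^*=Qq',\qquad xM(S^\perp)x^*=Q^c\otimes q'N(T^\perp)q',\tag{7}$$

*where $Q^c=Q'\cap qN(T)q$. In particular $M(S\cup S^\perp)\prec N(T\cup T^\perp)$.*

*Proof.* Take $T$ finite and minimal, with intertwining data $p,q,\phi,x$. Cutting $\phi$, we may assume that $E_{N(T)}(xx^*)$ has support $q$. Then $yx\neq0$ for every nonzero $y\in N(T)q$, so by minimality $Q=\phi(pM(S)p)$ fills $T$.

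By (F4), $xx^*\in Q'\cap qNq=Q^c\otimes N(T^\perp)$. Since $N(T^\perp)$ is $\mathbf C$ or a II₁–factor, a subprojection of $xx^*$ is equivalent in this algebra to a nonzero projection $r\otimes q'$. Multiply $x$ by a partial isometry implementing this equivalence, and replace $Q,q$ by $Qr,r$. Now $xx^*=qq'$, while $x^*x$ commutes with $pM(S)p$ and so has the form $pp'$. This gives the first equality in (7), and the second follows by taking relative commutants.

Finally, if $M(S)\prec N(U)$, then $Q\prec M(S)\prec N(U)$, so $T\subseteq U$. ∎

Let $S$ be finite or equal to $V$, and let $T$ be finite or equal to $W$. Say that $S$ is *matched* with $T$ if $M(S)\prec N(T)$ and $N(T)\prec M(S)$. By (F1), (F2) and Lemma 2.1, matching is a partial bijection that respects inclusions, finite intersections and the operation $\perp$. The first assertion of the next lemma is of a familiar kind; compare [17], [1] and [11].

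**Lemma 2.2.** *If $S$ is matched with $T$, there is an isomorphism $\phi:pM(S)p\to qN(T)q$ with a nonzero intertwiner. The number $\delta(S)=\tau(p)/\tau(q)$ does not depend on the choices, and $N(T)\cong M(S)_{\delta(S)}$. Moreover $\delta(V)=t$, $\delta(\emptyset)=1$, and for matched sets $S\subseteq S_1$,*

$$\delta(S_1)=\delta(S)\,\delta(S_1\cap S^\perp).\tag{8}$$

*Proof.* The cases $S=\emptyset$ and $S=V$ are clear. Otherwise take $x$ from Lemma 2.1. The factor $Q_1=x^*N(T)x$ contains $pM(S)p\,p'$ and satisfies $Q_1\prec M(S)$. Take a nonzero $Q_1$–$M(S)$ subbimodule of $pp'L^2(M)$ that is finitely generated on the right. By (F4) it lies in $pL^2M(S)\otimes L^2M(S^\perp)$, so it equals $pL^2M(S)\otimes H$ with $H$ finite dimensional. The left action gives

$$pM(S)p\otimes1\subseteq Q_1\subseteq pM(S)p\otimes B(H).$$

By the splitting theorem [10], $Q_1=pM(S)p\otimes D$ for a matrix algebra $D$. Thus $qN(T)q=Q\otimes Q^c$ with $Q^c$ a matrix algebra. Cutting $x$ by a minimal projection of $Q^c$ gives $\phi$.

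Let $(\phi_i,x_i)$, $i=1,2$, be two choices, with $x_i$ partial isometries. Their initial projections have the form $p_ip_i'$. Multiplying on the right by partial isometries of $M(S)$ and of $M(S^\perp)$, we can make these equal without changing the ratios. Then $x_2x_1^*$ intertwines the isomorphism $\phi_2\phi_1^{-1}:q_1N(T)q_1\to q_2N(T)q_2$. By (F4) it lies in $N(T)\otimes N(T^\perp)$. A suitable slice is a nonzero intertwiner $y\in q_2N(T)q_1$. Then $y^*y\in\mathbf Cq_1$ and $yy^*\in\mathbf Cq_2$, so $\tau(q_1)=\tau(q_2)$. Hence $\delta(S)$ is well defined.

A partial isometry $x$ intertwining $\phi$ goes from some $pp'$ to some $qq'$. It also intertwines the relative commutants $p'M(S^\perp)p'$ and $q'N(T^\perp)q'$. Equating the traces of $x^*x$ and $xx^*$ gives $\delta(S)\delta(S^\perp)=t$, which is (8) for $S_1=V$.

Now let $S_1$ be finite, nonempty and matched with $T_1$, with data $p,q,\phi,x$. Use $\phi$ to realize $M(S_1)$ and $N(T_1)$ as corners of a II$_\infty$–factor $\mathcal L_1$. By the case just proved, it suffices to show that if $S\subseteq S_1$ is nonempty and matched with $T$, then it is matched with $T$ in $\mathcal L_1$, with the same $\delta$.

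Multiplying $x$ by unitaries of $M(S_1)$ and $N(T_1)$, we may assume that $p\in M(S)$ and $q\in N(T)$. Then $\phi(pM(S)p)\prec M(S)\prec N(T)$, so (F2) gives $\phi(pM(S)p)\prec N(T)$ inside $N(T_1)$. By symmetry $S$ is matched with $T$ in $\mathcal L_1$. The value of $\delta$ there is computed by an isomorphism $\phi_1$ between corners of $pM(S)p$ and $qN(T)q$, and a nonzero $y\in qN(T_1)q$ with $y\phi(a)=\phi_1(a)y$. Since $xx^*=qq'$ with $q'\in N(T_1^\perp)$, the element $yx$ is nonzero. It intertwines $\phi_1$ in $\mathcal L$, so the two values agree. ∎

When $\Lambda=\Gamma$, call a set *fixed* if it is matched with itself.

**Lemma 2.3.** *Suppose that $\Lambda=\Gamma$ and that every $v^{\perp\perp}$ is fixed. Then the family $t_v=\delta(v^{\perp\perp})$ is $t$–balanced.*

*Proof.* Each $v^\perp=v^{\perp\perp\perp}$ is fixed, hence so is $S^\perp$ for every finite $S$. If $v\in S^\perp$, then $v^{\perp\perp}\subseteq S^\perp$, and (8) gives $\delta(S^\perp)=t_v\,\delta((S\cup v)^\perp)$. By iteration,

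$$\delta(S^\perp)=\mu(X)\quad\text{for every maximal clique }X\text{ of }S^\perp.$$

Taking $S=\emptyset$ gives (B1).

Let $K,K'$ be partners with boundary $\Sigma$. For (B2) we may assume that $\operatorname{core}(K')$ contains a vertex $v$, so that $\Sigma$ is finite. A maximal clique of a nonempty core is maximal in $\Sigma^\perp$. So it only remains to prove that $\delta(\Sigma^\perp)=1$ when $\operatorname{core}(K)=\emptyset$.

In that case $|K|\geq2$. Choose a finite connected $K_0\subseteq K$ with $|K_0|\ge2$ and $\Sigma\subseteq\partial K_0$, and put

$$F=K_0\cup\partial K_0=\bigcup_{k\in K_0}k^\perp.$$

We claim that $F$ is fixed. Note that $l^{\perp\perp}\subseteq k^\perp$ whenever $k,l$ are adjacent. Take $k_0\in K_0$ and let $S=k_0^{\perp\perp}\cup k_0^\perp\subseteq F$. Lemma 2.1 gives a nonzero partial isometry $x$ with $x^*x\in M(S)$ and $xM(S)x^*\subseteq N(S)$. Choose partial isometries $m_1,\dots,m_n\in M(S)$ with $\sum m_i^*m_i=e$ and $m_im_i^*\le x^*x$. The column $y=(xm_i)_i$ satisfies $y^*y=e$, and for $k=k_0$ we have

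$$yM(k^\perp)y^*\subseteq\mathbb M_n\otimes N(F).\tag{9}$$

Suppose that (9) holds for $k$, and let $l\in K_0$ be adjacent to $k$. Then $yM(l^{\perp\perp})y^*\subseteq\mathbb M_n\otimes N(F)$. For $w\notin F$ we have $l\notin w^\perp$, so $M(l^{\perp\perp})\not\prec N(w^\perp)$. By (F3), the commuting algebra $yM(l^\perp)y^*$ lies in $\mathbb M_n\otimes N(V\setminus w)$. Hence (9) holds for $l$, and so for all of $K_0$. Thus $M(F)\prec N(F)$, and the claim follows by symmetry.

Now $\Sigma=F\cap v^\perp$ is fixed as well. Since $F^\perp=\emptyset$ and $F\cap\Sigma^\perp=\emptyset$, formula (8) gives $t=\delta(F)=\delta(\Sigma)$. As $t=\delta(\Sigma)\delta(\Sigma^\perp)$, we get $\delta(\Sigma^\perp)=1$. ∎

Following [6], a II₁–factor $A$ is *stably solid* if, for every tracial $D$ and every subalgebra $Q\subseteq q(A\otimes D)q$, either $Q\prec D$ or $Q'\cap q(A\otimes D)q$ is amenable relative to $D$. The property passes to rescalings, and it holds trivially for $R$. It holds for factors of i.c.c. hyperbolic groups [6, §3]. By [6, Theorem 3.2] it holds for $L(\mathbf Z\wr F_2)$, the crossed product by the Gaussian action of the regular representation of $F_2$.

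We need two more facts.

**(F5)** A subalgebra of a graph product that is amenable relative to $N(T)$ and to $N(U)$ is amenable relative to $N(T\cap U)$. This is [1, Theorem 5.3].

**(F6)** Let $Q,Q_1$ be commuting subalgebras of a corner of a tracial amalgamated free product $A_1*_DA_2$, with $Q_1\not\prec D$. Then $Q\prec A_1$, or $Q\prec A_2$, or $Q$ is amenable relative to $D$. Indeed, by [2, Corollary F.14] we may take $Q_1$ abelian, and then [21, Theorem A] gives this alternative for the normalizer of $Q_1$.

The *co-components* of a set of vertices are its components in the complementary graph. Call $S$ *closed* if $S=S^{\perp\perp}$. A co-component $U$ of a closed set $S$ is closed, because $U=(S^\perp\cup(S\setminus U))^\perp$. A *block* is a closed set $S$ with exactly one co-component and with $M(S)$ nonamenable. The last condition is automatic when $|S|\ge2$. The next proof uses the same tools as the analysis of commuting subalgebras in [11, §4].

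**Lemma 2.4.** *If $\Gamma$ and $\Lambda$ are finite and all vertex factors are stably solid, then every block is matched with a block.*

*Proof.* Let $S\subseteq V$ be a block, and use the notation of Lemma 2.1, with $T=\sigma(S)$. We first find a co-component $U$ of $T$ that is a block and satisfies $N(U)\prec M(S)$.

As $Q$ is nonamenable, (F5) gives $w\in T$ such that $Q$ is not amenable relative to $N(T\setminus w)$ inside $N(T)$. Then $Q^c\prec N(T\setminus w)$ inside $N(T)$. If $w$ is adjacent to all of $T\setminus w$, this is stable solidity. Otherwise it follows from (F6), applied to

$$N(T)=N(T\setminus w)*_{N(T\cap w^\perp)}N(w\cup(T\cap w^\perp)),$$

because $Q$ fills $T$. By (7), $w$ does not belong to $Z=\sigma(S^\perp)$.

The last assertion of Lemma 2.1, applied to $S^\perp$, gives $T\subseteq Z\cup Z^\perp$. By (F1), $N(Z^\perp)\prec M(S^{\perp\perp})=M(S)$, so $Z^\perp\subseteq T$. Thus $Z^\perp$ is a union of co-components of $T$, and it contains $w$.

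Let $U$ be the co-component containing $w$. It is closed, and $N(U)\prec M(S)$. If $N(U)$ were amenable, then $U=\{w\}$ and $N(T)$ would be amenable relative to $N(T\setminus w)$. So $U$ is a block, as desired.

Let $S_0\subseteq S$ be the smallest set with $N(U)\prec M(S_0)$. It is nonempty. Since $T\subseteq U\cup U^\perp$, Lemma 2.1 gives

$$M(S)\prec N(U\cup U^\perp)\prec M(S_0\cup S_0^\perp).$$

Hence $S\subseteq S_0\cup S_0^\perp$. As $S$ has only one co-component, $S_0=S$. Now apply the first part of the proof to the block $U$, with $M$ and $N$ exchanged. It gives $M(S)\prec N(U)$. ∎

A graph is *rigid* [1] if $v^{\perp\perp}=\{v\}$ for all $v$.

**Theorem 2.5.** *Let $M$ and $N$ be graph products of nonamenable, stably solid II₁–factors over countable, locally finite, rigid graphs $\Gamma$ and $\Lambda$. Then $N\cong M_t$ if and only if there are a graph isomorphism $\pi:\Gamma\to\Lambda$ and a $t$–balanced family $(t_v)$ with $N(\pi v)\cong M(v)_{t_v}$ for all $v$.*

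*Proof.* Sufficiency is Theorem 1.5. Conversely, suppose that $N\cong M_t$. There is a graph isomorphism $\pi$ such that each $v$ is matched with $\pi v$. This is the theorem of Drimbe and Vaes [6, Theorem C], in its intertwining form; see also [11, §1.2]. For finite graphs it also follows from Lemma 2.4, since the vertices are the minimal blocks and matching respects inclusion and $\perp$. Identify the graphs by $\pi$, and apply Lemmas 2.2 and 2.3. ∎

Two adjacent vertices are *twins* if they have the same other neighbors. A maximal clique contains both of two twins or neither. The same is true of a set that has a partner, of its boundary and core, and of the maximal cliques of its core. So merging twins and multiplying their numbers $t_v$ does not affect whether a family is $t$–balanced.

**Theorem 2.6.** *Let $\Gamma$ be a countable, locally finite graph, and let $t$ and $(t_v)_{v\in V}$ be positive numbers. The following are equivalent:*

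1. *the family $(t_v)$ is $t$–balanced;*
2. *formula (2) holds for all II₁–factors $M(v)$;*
3. *formula (2) holds when every $M(v)$ is $A\otimes A$, where $A=L(\mathbf Z\wr F_2)$.*

*Proof.* By Theorem 1.5, we need only show that 3 implies 1. Replace each vertex of $\Gamma$ by a pair of twins. The resulting graph $\tilde\Gamma$ is rigid, because $v^{\perp\perp}\subseteq v'^\perp\setminus v^\perp=\{v\}$ for twins $v,v'$. Let $s$ be the family on $\tilde\Gamma$ taking the values $t_v$ and $1$ on the pair over $v$. Assertion 3 says that

$$\Big(\mathop{\ast}_{\tilde\Gamma}A\Big)_t\cong\mathop{\ast}_{\tilde\Gamma}A_{s_v}.$$

Theorem 2.5 gives an automorphism $\pi$ of $\tilde\Gamma$ and a $t$–balanced family $r$ with $A_{s_{\pi v}}\cong A_{r_v}$. Every free ergodic probability measure preserving action of $F_2$ has a crossed product with trivial fundamental group [19]. So $\mathcal F(A)=\{1\}$, and $s\circ\pi=r$. Hence $s$ is $t$–balanced, and so is $(t_v)$. ∎

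**Theorem 2.7.** *Let $M$ be a graph product of stably solid II₁–factors over a finite graph $\Gamma$. If $\Gamma$ is not flexible, then $\mathcal F(M)=\{1\}$.*

*Proof.* By merging twins, we may assume that no two twins both carry amenable factors. Suppose that an automorphism $\theta$ of $\mathcal L=M\otimes\mathcal B$ scales the trace by $t\neq1$. Regard $M$ as a corner of $\mathcal L$, and put $N(S)=\theta(M(S))$. By Lemma 2.4, $\theta$ permutes the finitely many block algebras up to mutual intertwining. Replacing $\theta$ by a power, we may assume that every block is fixed.

We show that every $v^{\perp\perp}$ is fixed, by downward induction on the degree of $v$. If $v$ has a twin and $M(v)$ is nonamenable, then $v^{\perp\perp}=\{v\}$ is a block.

Otherwise, consider a co-component $U$ of $v^\perp$. It is closed, so either it is a block or $U=\{w\}=w^{\perp\perp}$ with $M(w)$ amenable. In the latter case $w$ is adjacent to $v$ and to all other neighbors of $v$, but is not a twin of $v$. So $w$ has larger degree, and $U$ is fixed by induction. Therefore $v^{\perp\perp}=\bigcap_UU^\perp$ is fixed.

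Lemma 2.3 now shows that $\Gamma$ is flexible, contrary to assumption. ∎

Together with Corollary 1.6, this proves (3), in a slightly more general form.

**Corollary 2.8.** *Let $M$ be a graph product over a finite graph $\Gamma$, each vertex factor being $R$ or a free group factor. Then $\mathcal F(M)=\mathbf R_+^*$ if $\Gamma$ is flexible, and $\mathcal F(M)=\{1\}$ otherwise.*
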